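\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Grph}{\mathbf{Grph}}
\newcommand{\Game}{\mathbf{Game}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pf}{\mathsf{P}}
\newcommand{\Cf}{\mathsf{C}}
\newcommand{\Bf}{\mathsf{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\title{Which network games are compositional?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Lavore, Hedges and Soboci\'nski showed that a network game in which players aggregate their neighbours' choices in a commutative monoid defines a monoidal functor from open graphs to open games. We determine exactly which games have such a semantics, allowing directed and weighted networks and heterogeneous players. Every network game defines a lax monoidal functor. The strong monoidal functors describe precisely the anonymous games, which gives a converse to the earlier theorem, and we compute the smallest interface that they need. When only Nash equilibria have to be preserved, and players may make auxiliary announcements, we characterise the expressible games by their behaviour under graph coverings.
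\end{abstract}

\section{Introduction}

A compositional semantics is a structure-preserving map from a category of syntax to a category of meanings. Once both categories are fixed, there is a question of expressivity: which behaviours can such a map describe?

For network games, the two categories were identified by Di Lavore, Hedges and Soboci\'nski~\cite{DHS}. The syntax is a prop $\Grph$ of open multigraphs, which builds on~\cite{CS} and has since been used to capture rank width~\cite{DS}. The semantics is the category $\Game$ of open games~\cite{GHWZ}. The main theorem of~\cite{DHS} says that every \emph{monoid network game} defines a symmetric monoidal functor
\begin{equation}\label{eq:F}
F\colon\Grph\longrightarrow\Game
\end{equation}
that sends each closed graph to the game played on it. In a monoid network game, a player's payoff depends only on her choice and on a sum, in a commutative monoid, of contributions determined by her neighbours' choices. Other network games are modelled in~\cite{DHS} one graph at a time, without a functor, and directed graphs are left for future work.

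\medskip
One would like to drop the monoid hypothesis altogether. We show that this is possible for lax monoidal functors and impossible for strong ones, and we find the exact boundary in each case. Our graphs carry types on their edges and colours on their vertices, so the results include directed and weighted networks and players with different preferences.

First, \emph{every} network game defines a lax symmetric monoidal functor~\eqref{eq:F} (Theorem~\ref{th:lax}). The functors that also preserve the monoidal unit describe exactly the games in which distinct connected components do not interact. Second, the strong symmetric monoidal functors describe exactly the \emph{anonymous} games, where a player reacts only to her own data and to the multiset of her neighbours' choices (Theorem~\ref{th:strong}). In the setting of~\cite{DHS} this yields a converse: on loopless graphs, and provided best responses exist, a game given by payoffs has a strong monoidal semantics if and only if it has the best responses of a monoid network game (Corollary~\ref{cor:converse}). We also determine how small the object $F(1)$ can be (Theorem~\ref{th:interface}).

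A modeller may be content to recover only the Nash equilibria, and may let players announce extra information such as their degree. Strong functors then describe more games, but still not all. Theorem~\ref{th:cover} gives necessary and sufficient conditions, in terms of graph coverings, for the equilibria to be recovered surjectively and bijectively.

\medskip
Several ideas are borrowed. Our strict functors use the wiring of~\cite{DHS}. Our lax functor identifies open graphs that no environment can distinguish, as in the Myhill--Nerode theorem and the universal construction of topological field theories~\cite{BHMV}. Its structure maps are partial evaluations, like Capucci's Nashator~\cite{Cap}. Nash equilibria were treated as locally verifiable labellings in~\cite{HSCS}, and the use of coverings to limit anonymous computation goes back to Angluin~\cite{Ang}. The surjective half of Theorem~\ref{th:cover} adapts an argument of Fraigniaud, Halld\'orsson and Korman~\cite{FHK} on nondeterministic local decision. The bijective half rests on Leighton's theorem on common coverings~\cite{Lei}. We know of no earlier converse to the theorem of~\cite{DHS}, nor of an extension of it to all network games.

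\paragraph*{Structure of the paper.}
Network games and the running examples are in \S\ref{sec:games}. We fix notation for open games in \S\ref{sec:opengames} and add types and colours to open graphs in \S\ref{sec:graphs}. The two main theorems are in \S\ref{sec:functor}, and equilibria are treated in \S\ref{sec:cover}. The examples in \S\ref{sec:examples} separate the classes of games that arise. Longer verifications are in the appendices.

\section{Network games}\label{sec:games}

We write $\N[S]$ for the commutative monoid of finite multisets on $S$. Fix a set $T$ of \emph{edge types} with an involution $t\mapsto\bar t$, and a set $C$ of \emph{colours}.

\begin{definition}
An \emph{edge} on a set $V$ is a triple $(i,t,j)\in V\times T\times V$, identified with $(j,\bar t,i)$. It has two \emph{darts}: one of type $t$ from $i$ to $j$, and one of type $\bar t$ from $j$ to $i$. It is a \emph{loop} if $i=j$. A \emph{$C$-graph} consists of a finite set $V$, a colouring $c\colon V\to C$ and a finite multiset of edges on $V$.
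\end{definition}

When $T$ and $C$ are singletons these are the multigraphs of~\cite{DHS}. Directed graphs have $T=\{\mathrm{in},\mathrm{out}\}$ with the two types exchanged. Weighted graphs have $T=\mathbb R$ with the trivial involution. Connectivity ignores types, and connected graphs are nonempty.

For a vertex $i$, let $\lambda(i)\in\N[T]$ list the types of its loop darts, and let $N(i)\in\N[T\times V]$ list the types and targets of the other darts from $i$. The \emph{view} of $i$ under a colouring $x\colon V\to X$ is
\[
(x_i,\ \lambda(i),\ \nu_i),\qquad\text{where }\ \nu_i=\sum_{(t,j)\in N(i)}(t,x_j)\ \in\N[T\times X].
\]

Suppose that players of colour $c$ choose from a set $X_c$, and let $X$ be the disjoint union of the $X_c$. A \emph{profile} on a $C$-graph $G$ is an element $x\in\prod_iX_{c(i)}$. A pair $(G,x)$ is the same thing as an $X$-graph.

\begin{definition}[Network game]
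A \emph{network game} $\beta$ assigns a set $\beta(G,x,i)\subseteq X_{c(i)}$ to each vertex $i$ of each $X$-graph $(G,x)$, invariantly under isomorphism. Its \emph{best response relation} on $G$ is
\[
(x,x')\in\Bf^\beta_G\iff x'_i\in\beta(G,x,i)\text{ for all }i,
\]
and $x$ is a \emph{Nash equilibrium} if $(x,x)\in\Bf^\beta_G$. The game is
\begin{itemize}
\item \emph{total} if every $\beta(G,x,i)$ is nonempty;
\item \emph{componentwise} if $\beta(G,x,i)$ depends only on $i$ and its connected component in $(G,x)$;
\item \emph{anonymous} if $\beta(G,x,i)$ depends only on the view of $i$, in which case we write $\beta(x_i,\lambda(i),\nu_i)$.
\end{itemize}
\end{definition}

Payoffs $u_i$ define the game $\beta(G,x,i)=\arg\max_yu_i(G,x[i\mapsto y])$. A nonempty product determines its factors, so a total game is determined on $G$ by $\Bf^\beta_G$.

Every $n$-player network game in the sense of~\cite{DHS} is included. Take $C=\{1,\dots,n\}$, use the given payoffs on graphs where each colour occurs once, and let all players be indifferent on other graphs. A \emph{monoid network game} has singleton $T$ and $C$, a commutative monoid $M$, functions $f\colon X\to M$ and $g\colon X\times M\to\mathbb R$, and payoffs $u_i=g(x_i,\sum_jf(x_j))$, where $j$ runs over the targets of the darts from $i$. Such a game is anonymous.

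In the following examples $X=\{0,1\}$ and $C$ is a singleton.

\begin{example}[Majority game]\label{ex:maj}
A player receives $1$ if at least half of her neighbours, counted with multiplicity, choose as she does, and $0$ otherwise. In the directed variant only incoming edges are counted.
\end{example}

\begin{example}[Shared effort game]\label{ex:shared}
The graph is undirected. A player who works divides her effort equally among her links, and working has a cost:
\[
u_i=x_i\Big(\sum_{j\in N(i)}\frac{x_j}{|N(j)|}-\frac23\Big).
\]
\end{example}

\begin{example}[Support game]\label{ex:support}
The graph is undirected. Following~\cite{JRT}, call a link \emph{supported} if it lies on a triangle. Let $s_i$ count the players $j$ with $x_j=1$ who are joined to $i$ by a supported link, and put $u_i=x_i(s_i-\frac12)$.
\end{example}

All three games are componentwise, and each payoff depends on the choices of the player and her neighbours only.

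\section{Open games}\label{sec:opengames}

We use the symmetric monoidal category $\Game$ of~\cite{GHWZ}, suppressing associators and unitors.

\begin{definition}
An \emph{open game} $\mathcal G\colon(Y,R)\to(Y',R')$ consists of a set $\Sigma$ of strategies and of \emph{play}, \emph{coplay} and \emph{best response} functions
\[
\Pf\colon\Sigma\times Y\to Y',\qquad\Cf\colon\Sigma\times Y\times R'\to R,\qquad\Bf\colon Y\times(Y'\to R')\to\mathcal P(\Sigma^2).
\]
An argument $(y,\kappa)$ of $\Bf$ is a \emph{context}, and $\kappa$ is a \emph{continuation}. Morphisms of $\Game$ are open games up to bijections of strategies that preserve these data. The monoidal unit is $I=(1,1)$.
\end{definition}

Strategies of $\mathcal H\circ\mathcal G$ and of $\mathcal G\otimes\mathcal H$ are pairs $(\omega,\omega')$. A pair is a best response when both of its entries are, in the following contexts.
\begin{itemize}
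\item For $\mathcal H\circ\mathcal G$ in context $(y,\kappa)$, put $y'=\Pf_{\mathcal G}(\omega,y)$. The play is $\Pf_{\mathcal H}(\omega',y')$ and the coplay at $r$ is $\Cf_{\mathcal G}(\omega,y,\Cf_{\mathcal H}(\omega',y',r))$. The context of $\mathcal H$ is $(y',\kappa)$, and that of $\mathcal G$ is $(y,\ z\mapsto\Cf_{\mathcal H}(\omega',z,\kappa(\Pf_{\mathcal H}(\omega',z))))$.
\item For $\mathcal G\otimes\mathcal H$ in context $((y_1,y_2),\kappa)$, play and coplay act factor by factor. The context of $\mathcal G$ is $(y_1,\ z\mapsto\kappa(z,\Pf_{\mathcal H}(\omega',y_2))_1)$, and symmetrically for $\mathcal H$.
\end{itemize}

If $\Sigma$ is a singleton, $\Bf$ amounts to a \emph{test}: the set of contexts in which the strategy is a best response to itself. When the test always succeeds we call the game a \emph{lens}. Identities and symmetries are lenses. Two observations will be used repeatedly. If a composite or a product has one strategy, so do its factors. And one-strategy games that are equal in $\Game$ have literally the same play, coplay and test.

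Let $\V_i\colon I\to(Y_i,R_i)$ be open games, and let $\mathcal L\colon\bigotimes_i(Y_i,R_i)\to I$ have one strategy, with coplay $\gamma\colon\prod_iY_i\to\prod_iR_i$ and test $\tau\subseteq\prod_iY_i$. Write $\Pf x$ for the tuple of moves played by a tuple $x$ of strategies. By the rules above, $x'$ is a best response to $x$ in $\mathcal L\circ\bigotimes_i\V_i$ if and only if
\begin{equation}\label{eq:closed}
\Pf x\in\tau\quad\text{and}\quad(x_i,x'_i)\in\Bf_{\V_i}\big(y\mapsto\gamma((\Pf x)[i\mapsto y])_i\big)\ \text{ for all }i.
\end{equation}

\section{Open graphs}\label{sec:graphs}

We add types and colours to the presentation in~\cite{DHS}.

\begin{definition}
The prop $\Grph_C$ is generated by a commutative and cocommutative bialgebra $\Delta\colon1\to2$, $\epsilon\colon1\to0$, $\mu\colon2\to1$, $\eta\colon0\to1$, by cups $\cup_t\colon2\to0$ for $t\in T$, and by vertices $v_c\colon0\to1$ for $c\in C$. With $\sigma$ the symmetry, the further equations are
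\begin{equation}\label{eq:cup}
\begin{gathered}
\cup_t\circ\sigma=\cup_{\bar t},\qquad\cup_t\circ(\eta\otimes1)=\epsilon,\\
\cup_t\circ(\mu\otimes1)=(\cup_t\otimes\cup_t)\circ(1\otimes\sigma\otimes1)\circ(1\otimes1\otimes\Delta).
\end{gathered}
\end{equation}
\end{definition}

Its arrows have a combinatorial description. Given an $S\times S'$ matrix $D$ over $\N$ and a multiset $E$ of edges on $S'$, let $D^*E$ be the multiset of edges on $S$ obtained by replacing each $(p,t,q)$ with $\sum_{a,b\in S}D_{ap}D_{bq}\,(a,t,b)$.

\begin{definition}
An \emph{open graph} $m\to n$ is a triple $(V,D,E)$, where $V$ is a finite $C$-coloured set, $D$ is an $(m\sqcup V)\times n$ matrix over $\N$, and $E$ is a finite multiset of edges on $m\sqcup V$. Triples are taken up to colour-preserving bijections of $V$. The monoidal product is disjoint union, and
\[
(V',D',E')\circ(V,D,E)=(V\sqcup V',\ \hat DD',\ E+\hat D^*E'),\qquad\hat D=D\oplus1_{V'}.
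\]
\end{definition}

\begin{proposition}\label{pr:normal}
$\Grph_C$ is isomorphic to the prop of open graphs.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:graphs}.
\end{proof}

For singleton $T$ and $C$, open graphs are the normal forms of~\cite[\S4]{DHS} with their matrices grouped into blocks, so $\Grph_C$ is the prop $\Grph$. In general the arrows $0\to0$ are the isomorphism classes of $C$-graphs. Numbering the vertices of a graph $G$ factors it as
\[
G=w_G\circ(v_{c(1)}\otimes\dots\otimes v_{c(k)}),
\]
where $w_G\colon k\to0$ is the vertex-free open graph that carries the edges of $G$.

\section{Games on graphs via functorial semantics}\label{sec:functor}

A \emph{lax functor} will mean a lax symmetric monoidal functor $F\colon\Grph_C\to\Game$, with structure maps $\phi_{m,n}\colon F(m)\otimes F(n)\to F(m+n)$ and $\phi_0\colon I\to F(0)$. It is \emph{normal} if $\phi_0$ is invertible, and we then identify $F(0)$ with $I$. It is \emph{strong} if all structure maps are invertible, and \emph{strict} if they are identities. Let $\phi_k\colon F(1)^{\otimes k}\to F(k)$ be the iterated structure map.

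Morphisms of $\Game$ do not remember who the players are. We first show that a normal functor does.

\begin{lemma}\label{lem:one}
If $F$ is normal, then each $\phi_k$, and $F(w)$ for each vertex-free $w$, has one strategy.
\end{lemma}
\begin{proof}
For vertex-free $w\colon m\to n$, the composite $\epsilon^{\otimes n}\circ w\circ\eta^{\otimes m}$ is the empty graph. Its image is an identity, so the factor $F(w)$ has one strategy. Naturality gives $\phi_k\circ F(\eta)^{\otimes k}=F(\eta^{\otimes k})$, so $\phi_k$ has one strategy too.
\end{proof}

Choose representatives $\V_c$ of the morphisms $F(v_c)$, with strategy sets $X_c$. By naturality,
\[
F(G)=\mathcal L_G\circ(\V_{c(1)}\otimes\dots\otimes\V_{c(k)}),\qquad\text{where }\mathcal L_G=F(w_G)\circ\phi_k.
\]
Since $\mathcal L_G$ has one strategy, this represents $F(G)$ by a relation $\Bf^F_G$ on the profiles of $G$, given by~\eqref{eq:closed}. Renumbering the vertices precomposes $w_G$ with a permutation $\pi$. As $F(\pi)\circ\phi_k=\phi_k\circ\pi$, it does the same to $\mathcal L_G$. Hence $\Bf^F_G$ does not depend on the numbering.

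\begin{definition}
A normal functor $F$ \emph{realises} a network game $\beta$ if, for some choice of the $\V_c$, we have $\Bf^F_G=\Bf^\beta_G$ for all $G$.
\end{definition}

Our first main result removes the monoid hypothesis.

\begin{theorem}\label{th:lax}
\begin{enumerate}
\item[(a)] Every network game $\beta$ defines a lax functor $F_\beta$, together with a context for $F_\beta(0)$ in which each $F_\beta(G)$ has best response relation $\Bf^\beta_G$.
\item[(b)] If $\beta$ is componentwise, then $F_\beta$ is normal and realises $\beta$.
\item[(c)] Conversely, every normal functor realises a componentwise game.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The past will send forward the network built so far, and the future will send back the rest. Consider \emph{states} $s\colon0\to n$ and \emph{costates} $r\colon n\to0$ of $\Grph_X$, and write composition as juxtaposition. Then $rs$ is an $X$-graph, so $\beta(rs,i)$ is defined for each of its vertices. Put
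\begin{align*}
s\equiv s'&\iff\beta(rs,i)=\beta(rs',i)\text{ for all costates $r$ and all vertices $i$ of $r$},\\
r\equiv r'&\iff\beta(rs,i)=\beta(r's,i)\text{ for all states $s$ and all vertices $i$ of $s$}.
\end{align*}
Let $F_\beta(n)=(Y_n,R_n)$ consist of the classes of states and of costates. For $\Gamma\colon m\to n$ in $\Grph_C$, the strategies of $F_\beta(\Gamma)$ are the profiles $x$ on the vertices of $\Gamma$. Each gives an arrow $\Gamma_x$ of $\Grph_X$, and we set
\begin{gather*}
\Pf(x,s)=\Gamma_xs,\qquad\Cf(x,s,r)=r\Gamma_x,\\
(x,x')\in\Bf(s,\kappa)\iff x'_i\in\beta\big(\kappa(\Gamma_xs)\,\Gamma_x\,s,\ i\big)\text{ for all vertices $i$ of }\Gamma.
\end{gather*}
The map $\phi_{m,n}$ is the lens with
\[
\Pf(s_1,s_2)=s_1\otimes s_2,\qquad\Cf((s_1,s_2),r)=\big(r(1_m\otimes s_2),\ r(s_1\otimes1_n)\big),
\]
and $\phi_0$ is the lens that plays the empty graph. Lemma~\ref{lem:laxcheck} in Appendix~\ref{app:functor} verifies that this is a lax functor. When $s$ and all values of $\kappa$ are the empty graph, the relation of $F_\beta(G)$ is $\Bf^\beta_G$ by definition.

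(b) For $n=0$ the composite $rs$ is a disjoint union. If $\beta$ is componentwise, $Y_0$ and $R_0$ are therefore singletons, and $F_\beta$ is normal. The equalities in Lemma~\ref{lem:laxcheck} hold under the evident bijections of profiles, so $\Bf^{F_\beta}_G$ is the relation found in (a).

(c) Let $F$ be normal, and let $\mathcal L_G$ have coplay $\gamma$ and test $\tau$. For connected $G$ put
\[
\beta(G,x,i)=\big\{x':\Pf x\in\tau\text{ and }(x_i,x')\in\Bf_{\V_{c(i)}}\big(y\mapsto\gamma((\Pf x)[i\mapsto y])_i\big)\big\}.
\]
This is invariant under isomorphism, because renumbering only permutes the inputs of $\mathcal L_G$. Extend $\beta$ componentwise. By~\eqref{eq:closed}, $\Bf^F_G=\Bf^\beta_G$ for connected $G$. Naturality and associativity of $\phi$ give $\mathcal L_{G\sqcup H}=\mathcal L_G\otimes\mathcal L_H$, so $\Bf^F_{G\sqcup H}$ is the product of $\Bf^F_G$ and $\Bf^F_H$. The same holds for $\Bf^\beta$, and the equality follows for all graphs.
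\end{proof}

We turn to strong functors. Replacing $F(\Gamma)$ by $\phi_n^{-1}\circ F(\Gamma)\circ\phi_m$ makes a strong functor strict and changes neither $\V_c$ nor $\mathcal L_G$, so we may assume strictness. We call $F(1)$ the \emph{interface}. The next lemma is the construction of~\cite{DHS}, extended to typed edges and arbitrary vertices.

\begin{lemma}\label{lem:wiring}
Let $Y$ and $R$ be commutative monoids, $h_t\colon Y\to R$ homomorphisms for $t\in T$, and $\V_c\colon I\to(Y,R)$ open games. There is a strict functor with $F(v_c)=\V_c$ that sends vertex-free arrows to lenses, and for which the continuation of vertex $i$ in~\eqref{eq:closed} is
\[
y\longmapsto\sum_{t\in\lambda(i)}h_t(y)+\sum_{(t,j)\in N(i)}h_t(\Pf x_j).
\]
\end{lemma}
\begin{proof}
For a multiset $E$ of edges on $m$ and $y\in Y^m$, let $E(y)_a=\sum h_t(y_b)$, summed over the darts from $a$, where $t$ is the type and $b$ the target. Send a vertex-free open graph $(D,E)$ to the lens with play $y\mapsto D^{\mathsf T}y$ and coplay $(y,r)\mapsto Dr+E(y)$. Additivity of the $h_t$ gives $(D^*E')(y)=D\,E'(D^{\mathsf T}y)$, so composition is preserved. Identities, products and symmetries are clearly preserved. Thus the equations of $\Grph_C$ hold. None of them mentions a vertex, so the $\V_c$ may be chosen freely. The continuation is read off from $E(y)$.
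\end{proof}

Our second main result says that this construction already gives every game that a strong functor can realise.

\begin{theorem}\label{th:strong}
Every anonymous game is realised by a strict functor. Conversely, every strong functor realises an anonymous game.
\end{theorem}
\begin{proof}
Let $\beta$ be anonymous. Apply Lemma~\ref{lem:wiring} with $Y=\N[X]$, $R=\N[T\times X]$ and $h_t(x)=(t,x)$, letting $\V_c$ have strategies $X_c$ and play $x\mapsto x$. A vertex with view $(x,\lambda,\nu)$ receives a continuation with
\[
\kappa(0)=\nu,\qquad\kappa(x)=\nu+\sum_{t\in\lambda}(t,x).
\]
Given $x$ and $\kappa$, at most one view satisfies these equations. Declare $(x,x')\in\Bf_{\V_c}(\kappa)$ when there is such a view and $x'\in\beta(x,\lambda,\nu)$. By~\eqref{eq:closed}, the resulting functor realises $\beta$.

Conversely, let $F$ be strict with interface $(Y,R)$. By Lemma~\ref{lem:one}, the images of the generators other than vertices have one strategy, although their tests may fail. The counit laws force the play of $F(\Delta)$ to be the diagonal $Y\to Y^2$. By the first equation of~\eqref{eq:cup}, the coplay of $F(\cup_t)$ has the form
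\[
(y,z)\longmapsto\big(\gamma_t(y,z),\ \gamma_{\bar t}(z,y)\big),
\]
and its test $\tau_t\subseteq Y^2$ contains $(y,z)$ exactly when $\tau_{\bar t}$ contains $(z,y)$.

Let $w_{d,\lambda}\colon1\to d$ be the vertex-free open graph with matrix $(1\ \cdots\ 1)$ and with loops on its input whose darts have types $\lambda$. It is built from copies of its input, some of which are consumed by cups. Hence the \emph{star game}
\[
\mathcal S_{c,d,\lambda}=F(w_{d,\lambda})\circ\V_c\colon I\to(Y^d,R^d)
\]
has strategies $X_c$ and play $x\mapsto(\Pf x,\dots,\Pf x)$.

Fix, once and for all, an enumeration $\nu=(t_1,z_1)+\dots+(t_d,z_d)$ of each multiset $\nu\in\N[T\times X]$. For $x\in X_c$, let $\beta(x,\lambda,\nu)$ be the set of $x'$ such that
\begin{enumerate}
\item[(i)] $(\Pf x,\Pf z_a)\in\tau_{t_a}$ for $a=1,\dots,d$, and
\item[(ii)] $(x,x')\in\Bf_{\mathcal S_{c,d,\lambda}}(\kappa)$, where $\kappa(y_1,\dots,y_d)=(\gamma_{t_a}(y_a,\Pf z_a))_{a=1}^d$.
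\end{enumerate}
This defines an anonymous game.

Now fix a graph $G$ and a profile $x$. Order the non-loop darts from each vertex $i$ according to the chosen enumeration of $\nu_i$. By Proposition~\ref{pr:normal},
\begin{equation}\label{eq:stars}
w_G=U\circ\bigotimes_iw_{|N(i)|,\lambda(i)},
\end{equation}
where $U$ is a permutation followed by one cup for each non-loop edge. This factorisation depends on $x$, but $F(w_G)$ does not, so we may use it to compute the best responses to $x$. Apply~\eqref{eq:closed} to $F(U)$ and the star games. The test of $F(U)$ is the conjunction of conditions (i) over all vertices. Each cup of $U$ joins two different stars, so the continuation of star $i$ is the one in (ii). Thus $(x,x')\in\Bf^F_G$ if and only if $x'_i\in\beta(x_i,\lambda(i),\nu_i)$ for all $i$.
\end{proof}

We say that $F$ realises $\beta$ \emph{on loopless graphs} if $\Bf^F_G=\Bf^\beta_G$ for all loopless $G$. For an anonymous game we abbreviate $\beta(x,0,\nu)$ to $\beta(x,\nu)$. Each such view occurs at the centre of a star.

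\begin{corollary}\label{cor:converse}
Let $T$ and $C$ be singletons, and let $\beta$ be a total game given by payoffs. Some strong functor realises $\beta$ on loopless graphs if and only if $\beta$ agrees on loopless graphs with a monoid network game.
\end{corollary}
\begin{proof}
Monoid network games are anonymous, which gives one direction. For the other, Theorem~\ref{th:strong} and totality show that $\beta$ agrees on loopless graphs with an anonymous game $\beta'$. A set of maximisers does not depend on the player's current choice, so $\beta'(x,\nu)$ is a nonempty set $b(\nu)$ depending only on $\nu$. Take $M=\N[X]$, let $f$ be the inclusion, and let $g(x,\nu)$ be $1$ if $x\in b(\nu)$ and $0$ otherwise.
\end{proof}

Free monoids are usually larger than necessary. For an anonymous game $\beta$, define a congruence on $\N[T\times X]$ by
\[
\nu\approx\nu'\iff\beta(x,\nu+\rho)=\beta(x,\nu'+\rho)\text{ for all $x$ and }\rho.
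\]
Let $R_\beta$ be the quotient, the analogue of the syntactic monoid of a language. Let $Y_\beta$ be the image of the homomorphism $\N[X]\to(R_\beta)^T$ that sends $x$ to $([(t,x)])_{t\in T}$. For undirected graphs $Y_\beta\cong R_\beta$.

\begin{theorem}\label{th:interface}
A total anonymous game $\beta$ is realised on loopless graphs by a strict functor with interface $(Y_\beta,R_\beta)$. If any strong functor with interface $(Y,R)$ realises it on loopless graphs, then
\[
|Y|\ge|Y_\beta|\qquad\text{and}\qquad|R|\ge\min(|R_\beta|,\aleph_0).
\]
In particular, when $X$ and $T$ are countable, $(Y_\beta,R_\beta)$ is smallest in both components.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:functor}.
\end{proof}

\section{Equilibria and coverings}\label{sec:cover}

We now ask less of a strong functor. Its players may have strategy sets $Z_c$ with projections $p\colon Z_c\to X_c$, so that a strategy is a choice together with an announcement. Only equilibria have to match.

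\begin{definition}
A strong functor $F$ \emph{computes} the equilibria of $\beta$ if there are such projections which, for every $G$, map the fixed points of $\Bf^F_G$ onto the Nash equilibria of $\beta$ on $G$. It computes them \emph{exactly} if these maps are bijections.
\end{definition}

By Theorem~\ref{th:strong}, $F$ determines a set of \emph{accepted} views, and the fixed points of $\Bf^F_G$ are the profiles all of whose views are accepted. We call these profiles accepted too. Every set of views arises in this way: take the anonymous game that responds to $(z,\lambda,\nu)$ with $\{z\}$ if the view is in the set, and with $\emptyset$ otherwise.

A \emph{covering} $q\colon K\to H$ of connected coloured graphs is a colour-preserving map of vertices such that $\lambda(qi)=\lambda(i)$ and $q$ carries $N(i)$ to $N(qi)$, for every $i$. Coverings are surjective. For any colouring $\zeta$ of $H$, the view of $i$ under $\zeta q$ equals the view of $qi$ under $\zeta$. We need a pointed form of Leighton's theorem~\cite{Lei,Neu}, which we reprove in Appendix~\ref{app:cover} for our conventions.

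\begin{lemma}[Leighton]\label{lem:leighton}
Let $H$ and $H'$ be connected coloured graphs such that vertices of $H\sqcup H'$ with equal colours have equal views. If $a\in H$ and $a'\in H'$ have the same colour, there is a finite connected graph that covers both $H$ and $H'$ and has a vertex lying over both $a$ and $a'$.
\end{lemma}

\begin{theorem}\label{th:cover}
Let $\beta$ be a network game, and let $\E$ be the class of $X$-graphs $(G,x)$ for which $x$ is a Nash equilibrium. Consider the conditions:
\begin{enumerate}
\item[(1)] an $X$-graph is in $\E$ if and only if all its components are;
\item[(2)] for every covering $K\to H$ of $X$-graphs, $H\in\E$ implies $K\in\E$;
\item[(3)] for every covering $K\to H$ of $X$-graphs, $K\in\E$ implies $H\in\E$.
\end{enumerate}
Some strong functor computes the equilibria of $\beta$ if and only if (1) and (2) hold. Some strong functor computes them exactly if and only if (1), (2) and (3) hold.
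\end{theorem}
\begin{proof}
\emph{Necessity.} Acceptance is checked component by component, and accepted profiles pull back along coverings. This gives (1) and (2).

Suppose that the computation is exact. Let $q\colon K\to H$ be a covering with $K\in\E$, and let $\zeta$ be the unique accepted profile over the $X$-colouring of $K$. Suppose $qa=qa'$. Apply Lemma~\ref{lem:leighton} to two copies of $K$, coloured by $q$. We obtain coverings $q_1,q_2\colon L\to K$ with $qq_1=qq_2$, and a vertex that they send to $a$ and $a'$. The profiles $\zeta q_1$ and $\zeta q_2$ are accepted and have the same projection to $X$. By exactness they are equal, so $\zeta(a)=\zeta(a')$. Hence $\zeta$ descends to a profile on $H$ with the same views, and $H\in\E$.

\emph{Sufficiency of (1) and (2).} As in~\cite{FHK}, each player announces a map of the network and her position on it. Let $Z$ consist of the pairs $(H,j)$, where $H$ ranges over representatives of the connected members of $\E$ and $j$ is a vertex of $H$. Let $p(H,j)$ be the colour of $j$. Accept the views that occur when such an $H$ is coloured by $j\mapsto(H,j)$. Then every connected member of $\E$ carries an accepted profile over its $X$-colouring. Conversely, an accepted profile on a connected graph $K$ has a constant first entry $H$, and its second entry is a covering $K\to H$. So $K\in\E$ by (2). Condition (1) extends this to disconnected graphs.

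\emph{Sufficiency of (1), (2) and (3).} Players announce their history under colour refinement, whose link with coverings is classical~\cite{Ang,KV}. For an $X$-graph $H$, let $z_0(i)$ be the colour of $i$, let $z_{n+1}(i)$ be the view of $i$ under $z_n$, and put $z^H(i)=(z_n(i))_{n\ge0}$. Let $Z$ consist of the sequences that occur in members of $\E$, and let $p(z)=z_0$. Accept the views that occur under $z^H$ for some $H\in\E$. Thus $z^H$ is accepted whenever $H\in\E$.

Let $\zeta$ be an accepted profile on $K$, and colour $K$ by $p\zeta$. Every accepted view $(z,\lambda,\nu)$ satisfies $z_{n+1}=(z_n,\lambda,\nu^{(n)})$, where $\nu^{(n)}$ replaces each sequence in $\nu$ by its $n$th entry. Induction on $n$ gives $\zeta=z^K$. So there is at most one accepted profile over each $X$-colouring.

It remains to show that $K\in\E$. By (1) we may assume that $K$ is connected. Choose a vertex $a$ of $K$. Then $z^K(a)=z^H(a')$ for some vertex $a'$ of some $H\in\E$, and by (1) we may take $H$ connected. The partitions of the finite graph $K\sqcup H$ by $z_n$ refine one another, so from some $n$ onwards they all equal the partition by the whole sequence $z$. For this $n$, vertices with the same sequence have the same view under $z_n$, and hence under $z$. Lemma~\ref{lem:leighton} gives a common cover $L$ of $K$ and $H$. Now $L\in\E$ by (2), and $K\in\E$ by (3).
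\end{proof}

\begin{remark}
If the sets $X_c$ are nonempty, the enlarged game can be played by utility maximisers. Add to each $Z_c$ a countably infinite set of strategies that occur in no accepted view. If some strategy in $Z_c$ is accepted together with $(\lambda,\nu)$, pay $1$ for those strategies and $0$ for the others. Otherwise use a payoff that is unbounded above. The Nash equilibria are then the accepted profiles.
\end{remark}

\section{Examples}\label{sec:examples}

We now place the running examples, and two more, among the classes found above.

\begin{example}[Majority game]
Both variants in Example~\ref{ex:maj} are anonymous, so they are realised by strict functors. The directed one includes the ``influencer'' proposed in the conclusions of~\cite{DHS}. In the undirected game, two multisets are congruent exactly when the number of $1$s minus the number of $0$s is the same in both. So $Y_\beta\cong R_\beta\cong\Z$, and by Theorem~\ref{th:interface} no strong functor with a finite interface realises the game. In contrast, the rule ``choose $1$ if at least $k$ neighbours do, and $0$ otherwise'' needs exactly $k+1$ values in each direction on loopless graphs.
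\end{example}

\begin{example}[Shared effort game]
In Example~\ref{ex:shared}, consider a leaf whose neighbour chooses $1$. Her best response is $1$ if the neighbour has degree one, and $0$ if the neighbour has degree two. Her view is the same in both cases. The game is total, so no strong functor realises it. However, coverings preserve degrees, so conditions (1)--(3) hold and a strong functor computes the equilibria exactly.
\end{example}

\begin{example}[Triangle game]
Let $u_i=x_i$ if $i$ lies on a triangle, and $u_i=0$ otherwise. The equilibria are the profiles in which every player on a triangle chooses $1$. Coverings send triangles to triangles, so (1) and (2) hold. The hexagon covers the triangle, and the constant profile $0$ is an equilibrium of the former only, so (3) fails. The equilibria can be computed by a strong functor, but not exactly.
\end{example}

\begin{example}[Support game]
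The game of Example~\ref{ex:support} has two equilibria on the triangle, namely the constant profiles. On the hexagon no link is supported, and only the constant profile $0$ is an equilibrium. So (2) fails, and no strong functor computes the equilibria.

For any strong $F$, pulling back injects the equilibria on the triangle into those on the hexagon. Hence no strong functor sends both graphs to the correct morphisms of $\Game$, even if arbitrary bijections of profiles are allowed. By Theorem~\ref{th:lax}, a normal lax functor realises the game.
\end{example}

\begin{example}[Mixed strategies]
Suppose that investing pays $\frac23$, while abstaining pays $1$ if some neighbour invests and $0$ otherwise. This is a monoid network game. Now let players randomise independently, and let each neighbour of $i$ invest with probability $\frac12$. Abstaining earns $\frac34$ if $i$ has two distinct neighbours, and $\frac12$ if she has one neighbour joined by two edges. The views are equal and the best responses differ. So on multigraphs, passing to mixed strategies can destroy a strong semantics. The mixed game is still componentwise, and Theorem~\ref{th:lax} applies to it.
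\end{example}

\section{Conclusions}

All network games have a lax monoidal semantics on open graphs. Preserving the unit corresponds to independence of components, and preserving the monoidal product corresponds to anonymity. Between these classes lie the games whose equilibria are stable under coverings, which become strict once players make announcements.

The general constructions have a cost: the objects $F_\beta(n)$ and the announcement sets of \S\ref{sec:cover} can be infinite even when $X$ is finite. We have not determined when finitely many announcements suffice. Our converse results also concern the deterministic category $\Game$ only. The last example suggests asking the same questions for Bayesian open games~\cite{BHZ}, where wires carry random values.

\appendix
\section{Proofs for Section~\ref{sec:graphs}}\label{app:graphs}

\begin{proof}[Proof of Proposition~\ref{pr:normal}]
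The operation $D^*$ is additive, respects direct sums and satisfies $(DD')^*=D^*D'^*$. It follows that open graphs form a prop, whose symmetries are the permutation matrices. Send $\Delta$ and $\mu$ to $(1\ 1)$ and its transpose, and $\epsilon$ and $\eta$ to the empty matrices. Send $\cup_t$ to the edge $(1,t,2)$, and $v_c$ to a vertex of colour $c$ with $D=(1)$. The equations hold; for instance, both sides of the last equation in~\eqref{eq:cup} become $(1,t,3)+(2,t,3)$. This defines a prop morphism $\Theta$ out of $\Grph_C$. We construct its inverse $\Psi$.

The prop of commutative and cocommutative bialgebras is the prop of matrices over $\N$~\cite{Lack}. So each matrix denotes an arrow of $\Grph_C$ that commutes with copying and discarding. Let $\Delta_m\colon m\to2m$ be the copying matrix. The arrows $m\to0$ form a commutative monoid under $e+e'=(e\otimes e')\circ\Delta_m$, with zero $\epsilon^{\otimes m}$, and precomposition with a matrix is additive.

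For columns $b,b'\in\N^m$ put $\langle b,b'\rangle_t=\cup_t\circ(b\mid b')$. Precomposing~\eqref{eq:cup} with matrices shows that $\langle b,b'\rangle_t=\langle b',b\rangle_{\bar t}$ and that this pairing is additive in each argument. With $\delta_p$ the standard basis vectors, the arrow
\[
e_E=\sum_{(p,t,q)\in E}\langle\delta_p,\delta_q\rangle_t
\]
is therefore well defined, and $e_E\circ D=e_{D^*E}$.

For a vertex-free open graph put $\Psi(D,E)=(D\otimes e_E)\circ\Delta_m$. Since $D$ commutes with copying,
\[
\Psi(D',E')\circ\Psi(D,E)=\big((D'\circ D)\otimes(e_{E'}\circ D+e_E)\big)\circ\Delta_m=\Psi(DD',E+D^*E').
\]
Applying $e_E\circ D=e_{D^*E}$ to the two projections gives $e_{E\sqcup E'}=e_E\otimes e_{E'}$, so $\Psi$ preserves products. It also preserves identities and symmetries.

For a general open graph, number the vertices and put
\[
\Psi(V,D,E)=\Psi(D,E)\circ(1_m\otimes v_{c(1)}\otimes\dots\otimes v_{c(k)}).
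\]
By naturality of the symmetry, this is independent of the numbering and preserves products. In a composite, the interchange law moves the vertices of the second factor to the front, replacing $D$ by $\hat D$; the vertex-free case then shows that composition is preserved. Finally, $\Theta\Psi$ is the identity by the composition formula, and $\Psi\Theta$ fixes each generator.
\end{proof}

\section{Proofs for Section~\ref{sec:functor}}\label{app:functor}

\begin{lemma}\label{lem:laxcheck}
The data in the proof of Theorem~\ref{th:lax}(a) define a lax functor.
\end{lemma}
\begin{proof}
\emph{The data are well defined.} Let $A$ be an arrow of $\Grph_X$. If $s\equiv s'$ then $As\equiv As'$, since each vertex of a costate $r$ is a vertex of the costate $rA$. Dually, $r\equiv r'$ implies $rA\equiv r'A$. Taking $A=\Gamma_x$, $1\otimes s_2$ or $s_1\otimes1$ deals with all dependences in the play and coplay functions but one: that of $r(1\otimes s_2)$ on $s_2$, and its mirror image. For this, note that for any state $s_1$,
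\[
r(1\otimes s_2)\,s_1=r(s_1\otimes1)\,s_2,
\]
and each vertex of $s_1$ is a vertex of the costate $r(s_1\otimes1)$. So $s_2\equiv s_2'$ implies $r(1\otimes s_2)\equiv r(1\otimes s'_2)$.

A vertex $i$ of $\Gamma$ belongs both to the costate $r\Gamma_x$ and to the state $\Gamma_xs$. Hence $\beta(r\Gamma_xs,i)$ depends only on the classes of $r$ and $s$. Isomorphic triples representing $\Gamma$ give isomorphic open games, as $\beta$ is invariant.

\emph{Functoriality.} An identity has no vertices and is sent to the identity lens. For $\Gamma'\circ\Gamma$ with profile $(x,y)$, play and coplay compose by associativity in $\Grph_X$. Take a context $(s,\kappa)$ and put $r=\kappa(\Gamma'_y\Gamma_xs)$. In $F_\beta(\Gamma')\circ F_\beta(\Gamma)$, the game $F_\beta(\Gamma')$ has context $(\Gamma_xs,\kappa)$, while the continuation of $F_\beta(\Gamma)$ takes the value $r\Gamma'_y$ at $\Gamma_xs$. So the vertices of both factors respond by $\beta$ on the graph $r\Gamma'_y\Gamma_xs$, just as they do in $F_\beta(\Gamma'\circ\Gamma)$.

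\emph{Naturality.} Compare $F_\beta(\Gamma\otimes\Gamma')\circ\phi$ with $\phi\circ(F_\beta(\Gamma)\otimes F_\beta(\Gamma'))$ at a profile $(x,y)$ and an input $(s_1,s_2)$. Both play $\Gamma_xs_1\otimes\Gamma'_ys_2$. Both send $r$ back to
\[
\big(r(\Gamma_x\otimes\Gamma'_ys_2),\ r(\Gamma_xs_1\otimes\Gamma'_y)\big).
\]
Given $\kappa$, put $r=\kappa(\Gamma_xs_1\otimes\Gamma'_ys_2)$. In the first composite, all vertices respond by $\beta$ on $r(\Gamma_xs_1\otimes\Gamma'_ys_2)$. In the second, the continuation of $F_\beta(\Gamma)$ takes the value $r(1\otimes\Gamma'_ys_2)$ at $\Gamma_xs_1$, which produces the same graph. The case of $\Gamma'$ is symmetric.

\emph{Coherence.} All games involved are lenses. Both sides of the associativity law play $s_1\otimes s_2\otimes s_3$ and send $r$ back to
\[
\big(r(1\otimes s_2\otimes s_3),\ r(s_1\otimes1\otimes s_3),\ r(s_1\otimes s_2\otimes1)\big).
\]
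The unit laws hold because the empty graph is the unit for $\otimes$. Both sides of the symmetry law play $s_2\otimes s_1$ and send $r$ back to $(r(s_2\otimes1),\ r(1\otimes s_1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:interface}]
For existence, apply Lemma~\ref{lem:wiring} to the projections $h_t\colon Y_\beta\to R_\beta$, and let $x$ play $([(t,x)])_t$. In a loopless graph, the continuation of vertex $i$ is constant with value $[\nu_i]$. Let $\V_c$ respond to $x$ and $\kappa$ with $\beta(x,\nu)$, for any $\nu$ in the class $\kappa(0)$.

For the bounds, let $F$ be strict with interface $(Y,R)$, and let $\gamma_t$ be as in the proof of Theorem~\ref{th:strong}. The plays of $F(\mu)$ and $F(\eta)$ make $Y$ a commutative monoid. Since $F(\Delta)$ plays the diagonal, the coplays of $F(\Delta)$ and $F(\epsilon)$ at each $y\in Y$ make $R$ a commutative monoid, which we call $R_y$. Let $\theta_{y,y'}\colon R\to R$ be the first component of the coplay of $F(\mu)$ at $(y,y')$. Comparing coplays in the equations of $\Grph_C$ gives three facts.
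\begin{enumerate}
\item[(i)] $\gamma_t(y,-)\colon Y\to R_y$ is a homomorphism. This is the component at the last input in the second and third equations of~\eqref{eq:cup}, for $\bar t$.
\item[(ii)] $\theta_{y,y'}(\gamma_t(y+y',z))=\gamma_t(y,z)$. This is the component at the first input in the third equation of~\eqref{eq:cup}.
\item[(iii)] $\theta_{y,y'}\colon R_{y+y'}\to R_y$ is a homomorphism. This follows from the bialgebra laws for $\Delta\circ\mu$ and $\epsilon\circ\mu$.
\end{enumerate}
For $\nu\in\N[T\times X]$ put
\[
\kappa_\nu(y)=\sum_{(t,x)\in\nu}\gamma_t(y,\Pf x),\qquad\text{summed in }R_y.
\]
By~\eqref{eq:stars}, the continuation of vertex $i$ in a loopless graph is $\kappa_{\nu_i}$. Apply~\eqref{eq:closed} to a star. Since $\beta$ is total, the test succeeds and the factors of the two products agree, so
\[
\beta(x,\nu)=\{x':(x,x')\in\Bf_{\V_c}(\kappa_\nu)\}\qquad(x\in X_c).
\]
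As $\kappa_\nu(y)$ is additive in $\nu$, it follows that
\begin{equation}\label{eq:sep}
\kappa_\nu=\kappa_{\nu'}\ \Longrightarrow\ \nu\approx\nu'.
\end{equation}

Extend $\Pf$ to a homomorphism $\N[X]\to Y$. For $\xi\in\N[X]$ write $t\xi=\sum_{x\in\xi}(t,x)$. By (i), $\kappa_{t\xi}(y)=\gamma_t(y,\Pf\xi)$. So~\eqref{eq:sep} shows that $\Pf\xi=\Pf\xi'$ implies $t\xi\approx t\xi'$ for all $t$. Hence $Y_\beta$ is a quotient of a submonoid of $Y$, and $|Y|\ge|Y_\beta|$.

Finally, let $\nu^1,\dots,\nu^n$ be pairwise incongruent. By~\eqref{eq:sep}, for each $a<b$ there is $y_{ab}$ at which $\kappa_{\nu^a}$ and $\kappa_{\nu^b}$ differ. By (ii) and (iii),
\[
\kappa_\nu(y)=\theta_{y,y'}(\kappa_\nu(y+y')),
\]
so two such functions that differ at $y$ also differ at every $y+y'$. Thus the $n$ functions take distinct values at $\sum_{a<b}y_{ab}$, and $|R|\ge n$.
\end{proof}

\section{Proofs for Section~\ref{sec:cover}}\label{app:cover}

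\begin{proof}[Proof of Lemma~\ref{lem:leighton}]
This is Leighton's argument~\cite{Lei}; see also~\cite[\S2]{Neu}. Consider only non-loop darts, and write $\bar e$ for the other dart of the edge of $e$. The \emph{kind} of a dart is the triple $\alpha=(z,t,z')$ formed by the colour of its source, its type and the colour of its target. Put $\bar\alpha=(z',\bar t,z)$. By hypothesis, all vertices of colour $z$, in either graph, have the same number $d_\alpha$ of darts of kind $\alpha$. At each vertex, label these darts bijectively by $\Z/d_\alpha$.

Let $n_z$ be the number of vertices of colour $z$ in $H$. Reversing darts shows that $n_zd_\alpha=n_{z'}d_{\bar\alpha}$. Choose $\ell>0$ divisible by all the nonzero numbers $n_z$ and $n_zd_\alpha$.

The vertices of the common cover are the triples $(u,u',j)$, where $u\in H$ and $u'\in H'$ have the same colour $z$, and $j\in\Z/(\ell/n_z)$. Give this vertex the colour and the loops of $u$, which are also those of $u'$. Attach to it every pair $(e,e')$ of darts from $u$ and $u'$ that have the same kind $\alpha$ and whose labels satisfy
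\[
\mathrm{label}(e')-\mathrm{label}(e)\equiv j\pmod{d_\alpha}.
\]
Each dart from $u$, and each dart from $u'$, occurs in exactly one of these pairs.

A pair $(e,e')$ of kind $\alpha$ is attached to exactly $\ell/(n_zd_\alpha)$ vertices. The reversed pair $(\bar e,\bar e')$ is a different pair, and is attached to the same number. Match the occurrences of the two pairs to form edges, giving each new dart the type of the darts in its pair. No new loop arises, since $e$ is not a loop dart. Both projections preserve colours and loops, and carry each multiset $N$ to the multiset $N$ of the image vertex. The component of $(a,a',0)$ is the required cover.
\end{proof}

\end{document}
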